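\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\subjclass[2020]{Primary 34C07, Secondary 34C05, 34C23, 34C37, 30C20, 41A10}
\keywords{Li\'enard system, quadratic system, limit cycle, Dulac function, Loewner equation, bifurcation diagram}

\begin{document}

\title[Completeness of the one-variable Bendixson--Dulac method]
{Completeness of the one-variable\\ Bendixson--Dulac method for\\ Li\'enard and quadratic systems}
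\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A standard way of bounding the number of limit cycles of a Li\'enard vector field $X$ is to look for a number $k$ and a function $V$, polynomial in $y$, such that $M=\langle\nabla V,X\rangle-kV\Div X$ depends only on $x$ and is positive. We prove that this method is complete. On a strip with a single critical point, of antisaddle type, such a function exists if and only if the point and the periodic orbits are hyperbolic, and it can be chosen to give their exact number. This applies to the nests of all quadratic systems. For classical Li\'enard systems of odd degree the result is global: $M$ is a polynomial without real roots and the limit cycles alternate with the ovals of the algebraic curve $V=0$. The proof treats the equation of the orbits as a Loewner equation. We also complete the bifurcation diagram of Bacciotti's quintic family.
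\end{abstract}

\maketitle

\section{Introduction and main results}

L. A. Cherkas \cite{Ch}, in 1997, and Gasull and Giacomini \cite{GG02}, a few years later, developed a method that reduces the count of the limit cycles of the Li\'enard system
\begin{equation}\label{lie}
\dot x=y-F(x),\qquad \dot y=-g(x)
\end{equation}
to the study of the sign of a function of one variable. We assume throughout that $F$ and $g$ are $C^\infty$ on an open interval $I\ni0$ and that
\[
F(0)=0,\qquad g'(0)>0,\qquad xg(x)>0\quad\text{for }x\neq0.
\]
We put $f=F'$ and denote by $X$ the vector field. For $k\in\R$ let
\[
L_kV=\langle\nabla V,X\rangle-kV\Div X=(y-F)V_x-gV_y+kfV .
\]
For each polynomial $p(y)$ there is exactly one function $V_p$, polynomial in $y$, such that
\[
V_p(0,y)=p(y)\qquad\text{and}\qquad L_kV_p=M_p(x)\ \text{ does not depend on } y.
\]
It is computed by quadratures. Suppose that $M_p>0$ on an interval $J$. If $k>0$, the Bendixson--Dulac theorem bounds the number of periodic orbits in $J\times\R$ by the number of ovals of $\{V_p=0\}$. If $k=-1$, it shows that there are none.

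This method and its variants have been applied to many families; see \cite{CGS,GG06,GG13,GG21}. Dulac functions gave the exact number of limit cycles of several quadratic systems with three or four of them in \cite{CAL}, and they are the main tool in the study of Bacciotti's family in \cite{GGG}. For $k=0$ one recovers the polynomials of Giacomini and Neukirch \cite{GN}. In all these works $V$ is found case by case, and its choice is described in \cite{GG13,GG21} as the main difficulty. The existence of Dulac functions of no prescribed form, in basins of attraction, is studied in \cite{CCGM}. As far as we know, it was not known whether the one-variable method can always be made to work.

This is not a question of ordinary polynomial approximation. If $V$ has degree $d$ in $y$, the condition that $L_kV$ be independent of $y$ leaves only $d+1$ free constants, instead of $d+1$ free functions. Our main result is that these constants suffice. The only obstruction is the lack of hyperbolicity.

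When $f(0)\ne0$, let $\lambda_1,\lambda_2$ be the eigenvalues at the origin and set
\[
\mathcal E=\Big\{\frac{a\lambda_1+b\lambda_2}{\lambda_1+\lambda_2}\,:\,a,b\in\N\Big\}\cap\R,\qquad \N=\{0,1,2,\dots\}.
\]
This is a closed discrete subset of $[0,\infty)$ that contains $\N$. It equals $\N$ when the origin is a focus.

\begin{theorem}\label{t1}
Consider system \eqref{lie}. Let $J\subset I$ be a compact interval with $0$ in its interior and let $S=J\times\R$. The following statements are equivalent:
\begin{itemize}
\item[(a)] The origin and all the periodic orbits contained in $S$ are hyperbolic.
\item[(b)] There are $k\in\R$ and a polynomial $p$ such that $M_p>0$ on $J$.
\end{itemize}
Moreover, if they hold and $N$ is the number of periodic orbits in $S$, then:
\begin{itemize}
\item[(i)] When $N=0$, we can take $k=-1$.
\item[(ii)] When $N\geq1$, we can take any $k\in(5,\infty)\setminus\mathcal E$, and $p$ can be chosen so that $\{V_p=0\}$ has exactly $N$ ovals in $S$. They alternate with the limit cycles.
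\end{itemize}
For these values of $k$, the functions $M_p$ are dense in $C(J)$.
\end{theorem}

If $F$ and $g$ are polynomials, so are $V_p$ and $M_p$. For the classical Li\'enard systems of odd degree, which are the ones singled out in Smale's 13th problem \cite{Sm}, no strip is needed.

\begin{theorem}\label{t2}
Let $g(x)=x$ and let $F$ be a polynomial of odd degree $n\ge3$. Then the origin and all the periodic orbits of \eqref{lie} are hyperbolic if and only if there are $k\in\R$ and $V\in\R[x,y]$ such that $L_kV$ is a polynomial in $x$ alone, positive on $\R$. In this case statements {\rm(i)} and {\rm(ii)} of Theorem \ref{t1} hold with $S=\R^2$.
\end{theorem}

It is pointed out in \cite{GG13} that, when it applies, the Bendixson--Dulac approach links the two parts of Hilbert's 16th problem. By Theorem \ref{t2}, for these systems it applies whenever the hyperbolicity condition holds. Their exact number of limit cycles can then be certified by Sturm's method and by counting the ovals of one algebraic curve. Remark \ref{limits} explains the hypotheses on the parity of $n$ and on the sign of $g$.

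The method is stated in \cite[Prop. 2]{GG13} for the larger class
\begin{equation}\label{gen}
\dot x=a_0(x)+a_1(x)y,\qquad \dot y=b_0(x)+b_1(x)y+b_2(x)y^2 ,
\end{equation}
which, up to a linear change of variables, contains every quadratic system.

\begin{corollary}\label{c1}
Consider system \eqref{gen}, with $C^\infty$ coefficients, on a strip $S=J\times\R$, where $J$ is compact and $a_1\ne0$ on $J$. Assume that $S$ contains exactly one critical point, which is interior and is a hyperbolic focus or node. Then the periodic orbits in $S$ are all hyperbolic if and only if there are $k$ and $V$, polynomial in $y$, such that $\langle\nabla V,X\rangle-kV\Div X$ is a positive function of $x$ on $J$. Statements {\rm(i)} and {\rm(ii)} of Theorem \ref{t1} also hold.

In suitable linear coordinates, every periodic orbit of a quadratic system that surrounds a hyperbolic critical point lies in such a strip, together with its interior.
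\end{corollary}

For families, the method reaches arbitrarily close to the parameters where hyperbolicity is lost.

\begin{corollary}\label{c2}
Consider a family of systems as in Theorem \ref{t2}, of fixed degree, depending continuously on a parameter in a compact set. Assume that the origin and the periodic orbits are always hyperbolic. Then there is a finite list of pairs $(k,p)\in\mathbb Q\times\mathbb Q[y]$ such that, for each parameter, one of them has $M_p>0$ on $\R$ and gives the exact number of limit cycles.
\end{corollary}

We obtain no bound for the degree of $p$, and so no bound for the number of limit cycles in terms of $n$. On that different question see the recent preprints \cite{O1,O2}, which we do not use.

Our starting point was the work \cite{GGG} of Garc\'{\i}a-Salda\~na, Gasull and Giacomini on Bacciotti's family
\begin{equation}\label{bac}
\dot x=y^3-x^3,\qquad \dot y=-x+my^5 .
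\end{equation}
This family is not of the form \eqref{gen}, and we do not know whether the variant of the method used there is complete. They prove that the set $\mathcal M$ of values of $m$ with a heteroclinic polycycle is a finite, non-empty subset of $(0.547,0.6)$, and they leave open whether it is a single point. A short independent argument settles this.

\begin{theorem}\label{t3}
The set $\mathcal M$ has exactly one element $m^*$. System \eqref{bac} has a limit cycle if and only if $m^*<m<3/5$.
\end{theorem}

The paper is organized as follows. Section \ref{s2} recalls the Bendixson--Dulac criterion and two results from analysis. Section \ref{s3} contains the main step. There we let $y$ take complex values and prove that, if $L_kV$ is close to a function of $x$ and $p=V(0,\cdot)$, then $M_p$ is close to the same function. The essential point is that, near the limit cycles, the number of derivatives needed does not depend on $k$. In Section \ref{s4} we construct such functions $V$ and prove Theorem \ref{t1}. Sections \ref{s5} and \ref{s6} are devoted to Theorems \ref{t2} and \ref{t3}.

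\section{Preliminary results}\label{s2}

We write $L=L_k$, $G(x)=\int_0^xg$, and $\varphi_t$ for the flow. The interval with endpoints $0$ and $x$ is denoted by $[0,x]$, whatever the sign of $x$. The letter $C$ stands for positive constants that may change from line to line.

\subsection{The functions $V_p$}
Let $V=\sum_{i=0}^d\alpha_i(x)y^i$, and put $\alpha_i=0$ for $i>d$. Then $LV$ is independent of $y$ if and only if
\[
\alpha_{i-1}'=F\alpha_i'-kf\alpha_i+(i+1)g\,\alpha_{i+1},\qquad i=d+1,d,\dots,1 .
\]
Hence $V$ is determined by $V(0,y)=p(y)$, which is arbitrary. We set
\[
u_p(x)=V_p(x,F(x)).
\]

The change $(x,y,t)\mapsto(x,-y,-t)$ replaces $F$ by $-F$, and replacing $V$ by $-V(x,-y)$ preserves $M_p$. So we are free to reverse time. The change $(x,y)\mapsto(-x,-y)$ also preserves our class of systems, and allows us to prove estimates only for $x>0$.

\subsection{The Bendixson--Dulac criterion}
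Every periodic orbit surrounds the origin. Its part in $x\geq0$ consists of two graphs that meet at its rightmost point, which lies on $y=F(x)$. The periodic orbits in $S$ form a bounded set, because $dy/dx$ is small for large $|y|$. Thus, under (a), there are finitely many of them. We number them $\Gamma_1,\dots,\Gamma_N$ from the inside, write $\Gamma_0$ for the origin, and call $x_N$ the largest abscissa on $\Gamma_N$.

For the systems of Theorem \ref{t2} we allow $J=\R$. If the leading coefficient of $F$ is positive, infinity is a repeller, that is, all positive semiorbits enter and remain in a fixed compact set \cite{LMP}. So the same remarks apply.

The next result is essentially known \cite{Ch,GG13}.

\begin{proposition}\label{bd}
If $M_p>0$ on $J$, then {\rm(a)} holds. If $k=-1$, then $N=0$. If $k>0$, there is exactly one oval of $\{V_p=0\}$ between $\Gamma_{i-1}$ and $\Gamma_i$, for $i=1,\dots,N$. If moreover $u_p$ has no zeros in $J\cap[x_N,\infty)$, there are no other ovals in $S$.
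\end{proposition}

\begin{proof}
At the origin $kf(0)V_p=M_p(0)>0$, so $kf(0)\ne0$. At the zeros of $V_p$ in $S$ we have $\dot V_p>0$. Hence $V_p$ vanishes at most once along any orbit contained in $S$, and never on a periodic one. On a periodic orbit,
\[
k\oint f\,dt=\oint\frac{M_p}{V_p}\,dt\ne0 .
\]
This gives (a). For $k=-1$ we have $\Div(V_pX)=M_p$, and the divergence theorem gives $N=0$.

For $k>0$, the above equalities show that $\Gamma_i$ is an attractor if and only if $V_p>0$ on it. Stabilities alternate, so there is an oval between $\Gamma_{i-1}$ and $\Gamma_i$. Ovals are curves without contact and therefore surround the origin. An orbit joining $\Gamma_{i-1}$ and $\Gamma_i$ crosses all the ovals between them, so there is only one. Any other oval surrounds $\Gamma_N$, and then it meets the arc $\{(x,F(x)):x\in J,\ x\ge x_N\}$.
\end{proof}

\subsection{Two results from analysis}
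The first one is \cite[Thm. 3.1.11]{Ho}, with the bound given by its proof.

\begin{lemma}\label{bv}
Let $\omega\subset\R$ be open and $n\in\N$. Let $\rho$ be holomorphic on $\{\re z\in\omega,\ 0<\im z<1\}$, with $|\rho(z)|\le D(\im z)^{-n}$. Then the boundary value $\rho(\cdot+i0)$ exists as a distribution on $\omega$, and
\[
|\langle\rho(\cdot+i0),q\rangle|\le C_nD\sum_{j\le n+1}\int|q^{(j)}|,\qquad q\in C_c^\infty(\omega).
\]
\end{lemma}

\begin{lemma}\label{ber}
Let $q\in C^\infty(\R)$, and assume that each derivative of $q$ is $O(e^{\varepsilon|y|})$ for every $\varepsilon>0$. Given $\varepsilon,\delta>0$ and $n\in\N$, there is a polynomial $p$ with $|p^{(j)}(y)-q^{(j)}(y)|\le\delta e^{\varepsilon|y|}$ for all $y\in\R$ and $j\le n$.
\end{lemma}

\begin{proof}
By the solution of Bernstein's approximation problem \cite{Lu}, for the norm $\sup|h(y)|e^{-\varepsilon|y|}$ the polynomials are dense among the continuous functions $h=o(e^{\varepsilon|y|})$. Approximate $q^{(n)}$ and integrate $n$ times from $0$.
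\end{proof}

\section{Complex orbits and continuity of the reduction}\label{s3}

\subsection{The Loewner equation}
For $x\in I$, $s\in[0,x]$ and $z\in\C$, let $w=w(t;s,z)$ be the solution of the equation of the orbits,
\begin{equation}\label{loe}
\frac{dw}{dt}=-\frac{g(t)}{w-F(t)},\qquad w(s)=z,
\end{equation}
where $t$ goes from $s$ to $x$. Taking $G(t)$ as time, this is the reverse chordal Loewner equation driven by $F$, up to normalization. The estimates in the next lemma are standard in that setting; see \cite{La}. Put
\[
v=w-F(t),\qquad E(t;s,z)=\exp\Big(-\int_s^t\frac fv\Big),
\]
and
\[
\Phi(x)=\max_{[0,x]}|F|,\qquad \ell(x)=\Phi(x)+\sqrt{2G(x)},\qquad B(x)=1+\ell(x).
\]

\begin{lemma}\label{flow}
For $z\in\C\setminus[-\ell(x),\ell(x)]$ the solution of \eqref{loe} exists up to $t=x$, with $v\ne0$. The functions $w$ and $E^k$ are holomorphic in $z$, and $w=z+O(1/z)$ and $E^k=1+O(1/z)$ at infinity. Moreover,
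\begin{equation}\label{E}
E=\frac{v\,w_z}{z-F(s)},\qquad |w|\le|z|+\ell(x),
\end{equation}
and, if $z\notin\R$,
\begin{equation}\label{pick}
|\im w|\ge|\im z|,\qquad |w_z|^{\pm1}\le\frac{|\im w|}{|\im z|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x>0$. For $z\notin\R$ we have $(\log|\im w|)'=g/|v|^2\ge0$. Hence $|v|\ge|\im z|$ and the solution can be continued. Since $(\log w_z)'=g/v^2$, we get \eqref{pick}.

Where $|w|>\Phi(x)$, the derivative of $(|w|-\Phi(x))^2$ is at most $2g$ in absolute value. Thus $\max(|w|-\Phi(x),0)^2$ varies by at most $2G(x)$. This gives the bound for $|w|$. It also shows that $v$ stays away from $0$ when $|z|>\ell(x)$, and the behavior at infinity follows. The formula for $E$ comes from $(\log v)'=-g/v^2-f/v$.
\end{proof}

For $j=1,2$ and a polynomial $q$, define
\begin{equation}\label{Lam}
\Lambda^j_{s,x}(q)=\frac1{2\pi i}\oint q(z)\rho_j(z)\,dz,\qquad \rho_j=\frac{E^kw_z}{v^j}.
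\end{equation}
Here $E$, $w$ and $v$ are evaluated at $(x;s,z)$, and the integral is taken over a large circle. Given a function $W$, we set
\[
\Delta W(s,z)=\frac{W(s,z)-W(s,F(s))}{z-F(s)} .
\]
Notice that $\Delta W=0$ when $W$ depends only on the first variable.

\begin{lemma}\label{rep}
If $V$ is polynomial in $y$, with smooth coefficients, then for $j=1,2$,
\begin{equation}\label{star}
\partial_y^{j-1}V(x,F(x))=\Lambda^j_{0,x}\big(V(0,\cdot)\big)+\int_0^x\Lambda^j_{s,x}\big(\Delta(LV)(s,\cdot)\big)\,ds .
\end{equation}
In particular,
\begin{equation}\label{uM}
u_p(x)=\Lambda^1_{0,x}(p),\qquad M_p(x)=kf(x)\Lambda^1_{0,x}(p)-g(x)\Lambda^2_{0,x}(p).
\end{equation}
\end{lemma}

\begin{proof}
Take $y\in\C$ with $|y|$ large, and let $w(t)$ be the solution of \eqref{loe} with $w(x)=y$. Along it, $dV/dt=(LV-kfV)/v$. Therefore
\[
V(x,y)=E(x;0,w(0))^k\,V(0,w(0))+\int_0^xE(x;s,w(s))^k\,\frac{LV(s,w(s))}{w(s)-F(s)}\,ds .
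\]
Multiply by $(y-F(x))^{-j}/(2\pi i)$ and integrate over a large circle. In each term use $z=w(s)$ as the new variable, which is possible because $y=z+O(1/z)$. We obtain \eqref{star} with $LV(s,z)/(z-F(s))$ in place of $\Delta(LV)(s,z)$. The difference does not contribute, because $\rho_j(z)/(z-F(s))=O(z^{-2})$. Finally, \eqref{uM} follows because $LV=kfV-gV_y$ on the curve $y=F(x)$.
\end{proof}

In classical terms, $V_p(x,\cdot)$ is a weighted Faber transform of $p$.

\subsection{Estimates of the kernels}
Fix an integer $r\geq2|k|+3$, and write $B=B(x)$ and $\eta=|\im z|$. Assume that $|\re z|\le B$ and $0<\eta\le1$. By Lemma \ref{flow}, $|v|$ and $|z-F(s)|$ lie between $\eta$ and $4B$, and $|w_z|^{\pm1}\le3B/\eta$. Hence $|E|^{\pm1}\le12(B/\eta)^2$, and
\begin{equation}\label{crude}
|\rho_j(z)|\le CB^r\eta^{-r}.
\end{equation}
The exponent of $\eta$ in this bound grows with $k$. Near a periodic orbit it can be replaced by a fixed one.

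\begin{lemma}\label{fold}
Let $k>0$ and let $\Gamma$ be a periodic orbit. There are a neighborhood $\U$ of $\Gamma$ and a constant $C$, both independent of $x$ and $s$, such that
\[
|\rho_j(z)|\le CB^r\eta^{-3}\qquad\text{if }\ (s,\re z)\in\U,\quad |\re z|\le B,\quad 0<\eta\le1 .
\]
\end{lemma}

\begin{proof}
By \eqref{crude}, we may assume that $\eta$ is as small as we wish. By \eqref{E}, $\rho_j=E^{k+1}(z-F(s))v^{-j-1}$. So it suffices to prove that $|E|\le CB^2$.

Let $x>0$, let $x_*$ be the largest abscissa on $\Gamma$, and put $\gamma=g(x_*)>0$. Along \eqref{loe} we have $(v^2)'=-2g-2fv$. Fix $\varepsilon>0$ so small that
\begin{equation}\label{v2}
|(v^2)'+2\gamma|\le\gamma\qquad\text{whenever }\ |t-x_*|\le6\varepsilon\ \text{ and }\ |v|^2\le26\gamma\varepsilon .
\end{equation}
In particular, $v^2\le3\gamma\varepsilon$ on the part of $\Gamma$ with abscissa at least $x_*-\varepsilon$. On the two arcs of $\Gamma$ over $[0,x_*-\varepsilon]$, equation \eqref{loe} is regular.

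Put $t_0=\max(s,x_*-\varepsilon)$ and $x_1=x_*+6\varepsilon$. If $\U$ and $\eta$ are small, continuous dependence on initial conditions gives
\[
\int_s^{t_0}\frac{dt}{|v|}\le C,\qquad t_0\le x_*+\varepsilon,\qquad |v(t_0)|^2\le4\gamma\varepsilon .
\]
By \eqref{v2}, on $[t_0,x_1]$ we have $|v|^2\le25\gamma\varepsilon$ and $(\re v^2)'\le-\gamma$. This has two consequences. First, $|v(t)|^2\ge\gamma|t-t_1|$ for some $t_1\in[t_0,x_1]$, so $\int_s^{x_1}dt/|v|\le C$. Hence $|E(t;s,z)|\le C$ for $t\le x_1$. Second, $\re v(x_1)^2\le-\gamma\varepsilon$, so the point $z_1=w(x_1;s,z)$ satisfies $(\im z_1)^2\ge\gamma\varepsilon$.

If $x\le x_1$ we are done. Otherwise $E(x;s,z)=E(x;x_1,z_1)E(x_1;s,z)$. By \eqref{E} and \eqref{pick}, the modulus of the first factor is at most $|v(x)|\,|w(x)|/(\im z_1)^2\le CB^2$.
\end{proof}

We can now collapse the contour in \eqref{Lam} onto the real axis. By Lemma \ref{bv} and \eqref{crude}, $\Lambda^j_{s,x}$ is the distribution $(\rho_j(\cdot-i0)-\rho_j(\cdot+i0))/(2\pi i)$, which is supported in $[-\ell(x),\ell(x)]$. Using a cut-off supported in $(-B,B)$, we get
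\begin{equation}\label{b1}
|\Lambda^j_{s,x}(q)|\le CB^{r+1}\|q\|_{C^{r+1}[-B,B]} .
\end{equation}
If $k>0$, Lemma \ref{fold} gives in the same way
\begin{equation}\label{b2}
|\Lambda^j_{s,x}(q)|\le CB^{r+1}\|q\|_{C^4[-B,B]}\qquad\text{if }\ \{s\}\times\supp q\subset\U .
\end{equation}
By \eqref{b1} and polynomial approximation, \eqref{star} holds for every smooth $V$. We use \eqref{uM} to define $u_p$ and $M_p$ for every $p\in C^\infty(\R)$. With
\[
A(x)=(1+|f(x)|+|g(x)|)(1+|x|)B(x)^{r+1},
\]
we have
\begin{equation}\label{cont}
|u_p(x)|+|M_p(x)|\le CA(x)\|p\|_{C^{r+1}[-B,B]} .
\end{equation}

\subsection{Negligible errors}
Assume (a), and that $k>0$ if $N\ge1$. From now on $\U$ is the union of the neighborhoods of $\Gamma_1,\dots,\Gamma_N$ given by Lemma \ref{fold}, and $\U'$ is a fixed compact neighborhood of these orbits contained in the interior of $\U$. Both sets are empty if $N=0$.

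We say that a smooth function $W$ on $I\times\R$ is \emph{$\delta$-negligible} if $W=W_1+W_2$, with $W_1$ and $W_2$ smooth and
\[
\|W_1\|_{C^{r+2}}\le\delta,\qquad \supp W_2\subset\U',\qquad \|W_2\|_{C^5}\le\delta .
\]

\begin{proposition}\label{key}
Let $V$ be smooth on $I\times\R$, let $p=V(0,\cdot)$ and let $x\in I$. Assume that $LV=h+W$ on $[0,x]\times[-B(x),B(x)]$, where $h$ depends only on the first variable and $W$ is $\delta$-negligible. Then
\[
|u_p(x)-V(x,F(x))|+|M_p(x)-h(x)|\le C\delta A(x),
\]
where $C$ does not depend on $V$, $h$, $\delta$ or $x$.
\end{proposition}

\begin{proof}
By \eqref{star} and \eqref{uM}, it suffices to show that $|\Lambda^j_{s,x}(\Delta W(s,\cdot))|\le C\delta B^{r+1}$. Since
\[
\Delta W(s,z)=\int_0^1W_y\big(s,F(s)+\theta(z-F(s))\big)\,d\theta,
\]
the operator $\Delta$ loses one derivative. So \eqref{b1} gives the bound for $W_1$.

Fix a cut-off $\chi$ supported in $\U$ and equal to $1$ near $\U'$. The term $\chi\Delta W_2$ is controlled by \eqref{b2}. The remaining term is
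\[
(1-\chi)\Delta W_2=-(1-\chi(s,z))\frac{W_2(s,F(s))}{z-F(s)} .
\]
Where it does not vanish, $(s,F(s))\in\U'$ and $\chi(s,z)\ne1$, so $|z-F(s)|$ is bounded below by a positive constant. Thus each of its derivatives in $z$ is $O(\delta)$, and \eqref{b1} applies.
\end{proof}

\section{Approximate solutions and proof of Theorem \ref{t1}}\label{s4}

In this section we assume (a). We take $k=-1$ if $N=0$, and $k\in(5,\infty)\setminus\mathcal E$ if $N\ge1$. Reversing time if necessary, we assume that $\Gamma_N$ is an attractor.

As in the converse Lyapunov theorems, we construct $V$ by integrating along the flow. Let $\psi$ be smooth with compact support. As long as the flow is defined on this support, put
\[
\T_t\psi(P)=\psi(\varphi_{-t}P)\exp\Big(-k\int_{-t}^0f(\varphi_\tau P)\,d\tau\Big),
\]
extended by zero outside $\varphi_t(\supp\psi)$. Here $f$ is evaluated at the abscissa of the point. We have $\partial_t\T_t\psi=-L\T_t\psi$. Hence, for $T$ of either sign,
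\begin{equation}\label{duh}
L\int_0^T\T_t\psi\,dt=\psi-\T_T\psi .
\end{equation}

\begin{lemma}\label{decay}
Let $k>5$. If $\supp\psi$ lies in the basin of an attracting hyperbolic limit cycle $\Gamma$, then $\|\T_t\psi\|_{C^5}\to0$ as $t\to+\infty$. For a repelling cycle the same holds as $t\to-\infty$.
\end{lemma}

\begin{proof}
Consider the attracting case. Let $\lambda>0$ be the time average of $f$ on $\Gamma$, so that the Floquet exponents are $0$ and $-\lambda$. Fix $\varepsilon>0$. On each piece of duration $\tau$ of a positive semiorbit starting in $\supp\psi$,
\[
\int f\,dt\ge(\lambda-\varepsilon)\tau-C,\qquad \|D\varphi_{-\tau}\|\le Ce^{(\lambda+\varepsilon)\tau},
\]
where the derivative is taken at the final point. Indeed, for one large value of $\tau$ these inequalities hold on $\Gamma$, strictly and without the constants. So they hold near $\Gamma$, and our semiorbits spend a bounded time outside any neighborhood of $\Gamma$.

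The variational equations and induction give $\|D^j\varphi_{-\tau}\|\le C_je^{j(\lambda+\varepsilon)\tau}$ on the same pieces. By the chain rule,
\[
\|\T_t\psi\|_{C^5}\le C\exp\big((5(\lambda+\varepsilon)-k(\lambda-\varepsilon))t\big),
\]
and the exponent is negative for small $\varepsilon$. The other case follows by reversing time.
\end{proof}

\begin{proposition}\label{approx}
Let $\psi\ge0$ belong to $C_c^\infty(I\times\R)$. Let $K$ be a compact subset of $S$. If $S=\R^2$, $N\ge1$ and all positive semiorbits are bounded, we also allow $K=\R^2$. Then for every $\delta>0$ there is $V\in C_c^\infty(I\times\R)$ such that
\[
LV=\psi+W\quad\text{on }K,\qquad\text{with } W\ \delta\text{-negligible}.
\]
If $N\geq1$, then moreover $V\ge\int_0^{t_0}\T_t\psi\,dt$ on and outside $\Gamma_N$. Here $t_0>0$ does not depend on $\delta$, and $t_0=1$ when $K=\R^2$.
\end{proposition}

\begin{proof}
We start at the origin. The operator $L$ acts on the jets of order $r+2$ at this point. Its eigenvalues are among the numbers $a\lambda_1+b\lambda_2-k(\lambda_1+\lambda_2)$, with $a,b\in\N$, which do not vanish. So there is a polynomial $Q$ with $LQ-\psi=O(|(x,y)|^{r+3})$.

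Let $V_0$ be the product of $Q$ and a cut-off equal to $1$ near the origin, supported inside $\Gamma_1$ if $N\ge1$. Let $\chi_\varepsilon$ be a standard cut-off around the origin at scale $\varepsilon$. Then $W_1=\chi_\varepsilon(LV_0-\psi)$ satisfies $\|W_1\|_{C^{r+2}}=O(\varepsilon)$, and we fix $\varepsilon$ so that this norm is at most $\delta$. The function
\begin{equation}\label{tilde}
\widetilde\psi=\psi+W_1-LV_0
\end{equation}
has compact support and vanishes near the origin.

We claim that each point $P\neq0$ has a closed disc $D$ around it with one of the following properties:
\begin{itemize}
\item[($\alpha$)] $\varphi_T(D)\cap K=\emptyset$ for some $T\ne0$;
\item[($\beta$)] $D$ lies in the basin of attraction, or of repulsion, of some $\Gamma_i$ with $i\ge1$.
\end{itemize}
This follows from the Poincar\'e--Bendixson theorem. If $N=0$, the negative semiorbit of $P$ cannot remain in $K$, which gives ($\alpha$). If $N\geq1$ and $P$ is inside $\Gamma_N$, then ($\beta$) holds, and we take $D$ inside $\Gamma_N$. If $N\geq1$ and $P$ is on or outside $\Gamma_N$, its positive semiorbit leaves $K$ or tends to $\Gamma_N$. So ($\alpha$) or ($\beta$) holds for positive times, and we call $D$ an outer disc.

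By a partition of unity, write $\widetilde\psi$ as a finite sum of functions $\psi_i$ supported in such discs. The outer discs can be chosen independently of $\delta$. In case ($\alpha$) let $T_i$ be the corresponding time. In case ($\beta$) take $T_i$ with the corresponding sign and $|T_i|\geq1$ large. Define
\[
V=V_0+\sum_i\int_0^{T_i}\T_t\psi_i\,dt .
\]
By \eqref{duh}, $LV=\psi+W_1-\sum_i\T_{T_i}\psi_i$. The terms of type ($\alpha$) vanish on $K$. If the $|T_i|$ are large enough, the terms of type ($\beta$) are supported in $\U'$ and, by Lemma \ref{decay}, their sum has $C^5$ norm at most $\delta$.

Finally, let $N\ge1$. The closed exterior of $\Gamma_N$ is invariant, and only the outer discs contribute to $V$ there. On this set their functions $\psi_i$ are non-negative and add up to $\psi$. Their times $T_i$ are positive, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
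By Proposition \ref{bd}, (b) implies (a). Assume (a), and let $h$ be a positive smooth function on $I$. Put $B_0=\max_JB$ and $K=J\times[-B_0,B_0]$, and take $\psi\geq0$ with compact support and equal to $h(x)$ on $K$. Let $V$ be given by Proposition \ref{approx}. If $N\ge1$, then $V(x,F(x))\ge c$ for $x\in J\cap[x_N,\infty)$, where $c>0$ does not depend on $\delta$.

Let $p$ be a polynomial within distance $\delta$ of $V(0,\cdot)$ in $C^{r+1}[-B_0,B_0]$. By Proposition \ref{key} and \eqref{cont},
\[
|u_p(x)-V(x,F(x))|+|M_p(x)-h(x)|\le C\delta,\qquad x\in J .
\]
For small $\delta$ we get $M_p>0$ on $J$ and, if $N\geq1$, $u_p>0$ on $J\cap[x_N,\infty)$. This proves (b) and (i), and Proposition \ref{bd} gives (ii). The density follows because $M_p$ is linear in $p$ and $h$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Place the critical point on $x=0$ and put $u=a_0+a_1y$. Then $\dot x=u$ and $\dot u=h_0(x)+h_1(x)u+h_2(x)u^2$, with smooth $h_i$. Define
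\[
\beta=\exp\int_0^xh_2,\qquad g=-\frac{h_0}{\beta^2},\qquad F=-\int_0^x\frac{h_1}{\beta},\qquad \widetilde y=\frac u\beta+F .
\]
In the variables $(x,\widetilde y)$ we have $X=\beta\widetilde X$, where $\widetilde X$ is the field \eqref{lie}. Our hypotheses on $g$ hold on a neighborhood of $J$. With $\theta=\beta^2/|a_1|$, the divergences in the two systems of coordinates are related by $\Div X=\beta\Div\widetilde X+\langle\nabla\log\theta,X\rangle$. Hence $V=\theta^kV_p(x,\widetilde y)$ satisfies
\[
\langle\nabla V,X\rangle-kV\Div X=\beta\,\theta^kM_p(x).
\]
Since $\widetilde y$ is affine in $y$, the first part follows from Theorem \ref{t1}.

Now consider a quadratic system, with quadratic part $(P_2,Q_2)$. The cubic form $xQ_2-yP_2$ vanishes in some real direction. Taking it as the $y$-axis we obtain the form \eqref{gen}. A vertical line on which $a_1=0$ is invariant or without contact, so it meets no periodic orbit. Let $J$ be the projection of a periodic orbit on the $x$-axis. The critical points in $J\times\R$ lie on the curve $u=0$, and hence inside the orbit. By \cite{Co}, a periodic orbit of a quadratic system surrounds exactly one critical point. If it is hyperbolic, it is not a saddle, because its index is $1$.
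\end{proof}

\section{Control at infinity and proof of Theorem \ref{t2}}\label{s5}

In this section $g(x)=x$ and $F$ has odd degree $n\ge3$ and, after reversing time if necessary, positive leading coefficient. Then $A$ has polynomial growth, and $B(x)\le2|F(x)|$ for large $|x|$. We assume that $k\notin\N$ and put
\[
c_j=(-1)^j\binom{k-1}j=\frac{\Gamma(j+1-k)}{\Gamma(1-k)\,j!}.
\]
These numbers do not vanish, they have constant sign for $j>k$, and $j^k|c_j|$ has a positive limit.

\begin{lemma}\label{asym}
As $|x|\to\infty$, uniformly for $0\le j\le|F(x)|$,
\[
u_{y^j}(x)=c_jF(x)^j(1+o(1)),\qquad M_{y^j}(x)=kc_jf(x)F(x)^j(1+o(1)).
\]
\end{lemma}

\begin{proof}
Let $x\to+\infty$ and write $F=F(x)$. We first choose a contour $\mathcal C_j$. For $j<10$ it is the circle $|z|=2F$. For $j\ge10$ it consists of the two segments
\[
z=F\big(1+1/j-\tau\pm i\tau\big),\qquad 0\le\tau\le1/2,
\]
and of the arc of circle centered at $0$ that joins their endpoints across the negative axis. The radius of this arc is less than $4F/5$. On the segments, $|z|^j\le CF^je^{-j\tau/4}$, and $|z-F|$ is comparable to $F(1/j+\tau)$. Therefore the function $\rho_0(z)=z^{-1}(1-F/z)^{k-1}$ satisfies
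\begin{equation}\label{model}
\frac1{2\pi i}\int_{\mathcal C_j}z^j\rho_0\,dz=c_jF^j,\qquad \int_{\mathcal C_j}|z^j\rho_0|\,|dz|\le C|c_j|F^j .
\end{equation}

Let $z$ be on or outside $\mathcal C_j$. Then $|z|\ge F/2$ and, since $j\le F$, we have $|z-F(t)|\ge1/2$ for $t\in[0,x]$. Let $t_1\in(0,x)$ satisfy $F(t_1)=F/4$. On $[0,t_1]$ we have $|z-F(t)|\ge F/4$, and on $[t_1,x]$ we have $t\le Cx^{2-n}f(t)$. Thus
\[
\int_0^x\frac{t\,dt}{|z-F(t)|}\le\frac{2x^2}F+Cx^{2-n}\int_{F/4}^F\frac{d\sigma}{|z-\sigma|}=O(x^{2-n}\log x)=o(1).
\]
By a continuity argument, $w(t;0,z)$ exists up to $t=x$ and $w-z=o(1)$. Hence $|v|\ge1/4$, $v(x)=(z-F)(1+o(1))$ and $w_z=1+o(1)$.

So the kernels are holomorphic on and outside $\mathcal C_j$, and we may use this contour in \eqref{Lam}. By \eqref{E}, there $\rho_1=\rho_0(1+o(1))$, since the branches of the powers agree at infinity. Also $|\rho_2|\le4|\rho_1|$. The lemma follows from \eqref{model}, \eqref{uM} and $x/f(x)\to0$.
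\end{proof}

To control the signs for large $|x|$ we will add to $p$ a small multiple of a truncated exponential series. A similar perturbation is used by Lasserre \cite{Las} for sums of squares. Fix an even integer $j_0>|k|$, let $\varsigma$ be the sign of $kc_j$ for $j\ge j_0$, and put $\tau=1/20$. For $j_0\le d\le\infty$ define
\[
\Theta_d(y)=\varsigma\sum_{\substack{j_0\le j\le d\\ j\text{ even}}}\frac{(\tau y)^j}{j!},\qquad
\Sigma_d(x)=\sum_{\substack{j_0\le j\le\min(d,|F(x)|)\\ j\text{ even}}}|c_j|\frac{(\tau F(x))^j}{j!}.
\]

\begin{lemma}\label{theta}
There is $R>0$ such that, for $|x|\ge R$ and every finite $d\ge j_0$,
\[
M_{\Theta_d}(x)\ge\tfrac14\Sigma_d(x),\qquad \Sigma_\infty(x)\ge e^{\tau|F(x)|/2},
\]
and, if $k>0$, also $u_{\Theta_d}(x)\ge\frac14\Sigma_d(x)$.
\end{lemma}

\begin{proof}
By Lemma \ref{asym}, for large $|x|$ the terms with $j\le|F(x)|$ contribute at least $\frac12\Sigma_d(x)$ to $M_{\Theta_d}$, and also to $u_{\Theta_d}$ if $k>0$. For $j>|F(x)|$ we have $(\tau B)^j/j!\le(e/10)^j$. By \eqref{cont}, these terms contribute at most
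\[
CA(x)\sum_{j>|F(x)|}j^{r+1}(e/10)^j
\]
in absolute value. This tends to $0$, whereas $\Sigma_d\ge\Sigma_{j_0}\to\infty$. The bound for $\Sigma_\infty$ follows from Stirling's formula, applied to the term with $j$ closest to $\tau|F(x)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
One implication is in Proposition \ref{bd}. For the other, assume (a) with $S=\R^2$, and take $k$ as in Section \ref{s4}. Since infinity is a repeller, $\Gamma_N$ is an attractor. Enlarge $R$ so that all the limit cycles lie in $|x|<R$. Fix a smooth function $h(x)\ge0$ with compact support and equal to $1$ on $[-R,R]$.

\emph{Step 1.} We claim that there is $c>0$ such that, for every $\kappa>0$, some polynomial $p$ satisfies
\begin{equation}\label{cl1}
M_p(x)\ge h(x)-\kappa e^{\tau|F(x)|/2}\qquad\text{for }x\in\R
\end{equation}
and, if $N\ge1$,
\begin{equation}\label{cl2}
u_p(x)\ge c\,\mathbf 1_{[x_N,R]}(x)-\kappa e^{\tau|F(x)|/2}\qquad\text{for }x\ge x_N .
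\end{equation}

Let $\chi\geq0$ be a cut-off equal to $1$ on $[-1,1]$ and non-increasing in $|y|$. For large $Y$ put $\psi=h(x)\chi(y/Y)$, and let $0<\delta<1$. We need a smooth $V$ with $LV=\psi+W$ on $\R^2$, where $W$ is $\delta$-negligible, and such that $q=V(0,\cdot)$ satisfies the hypothesis of Lemma \ref{ber}.

If $N\ge1$, it is given by Proposition \ref{approx} with $K=\R^2$. Moreover $V(x,F(x))\ge c\,\mathbf 1_{[x_N,R]}(x)$ for $x\ge x_N$, where $c>0$ is independent of $\delta$ and $Y$.

If $N=0$, then $k=-1$ and the origin is a global attractor. With $V_0$ and $\widetilde\psi$ as in \eqref{tilde}, put
\[
V(P)=V_0(P)-\int_0^\infty\widetilde\psi(\varphi_tP)\exp\Big(-\int_0^tf(\varphi_\sigma P)\,d\sigma\Big)dt .
\]
This function is smooth and $LV=\psi+W_1$. Fix a positively invariant open neighborhood of the origin on which $\widetilde\psi=0$. Let $T(y)$ be the time that the orbit of $(0,y)$ needs to enter it. We show that $T(y)=o(|y|)$, say for $y>0$.

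Fix a large $a$. While the ordinate exceeds $F(a)+1$, we have $\dot x\ge1$ on $0\le x\le a$. So, after time $a$, the ordinate decreases at rate at least $a$. It reaches $F(a)+1$ before time $a+y/a$, at a point with $x\ge0$. From then on $\dot x\le-C^{-1}x^n$ while $x$ is large. Since $n\geq3$, the orbit enters a compact set depending only on $a$, in a time bounded in terms of $a$. Thus $T(y)\le y/a+C_a$, as we wanted to show.

The symmetric part of $DX$ is $\operatorname{diag}(-f,0)$, and $f$ is bounded below. Hence $\|D\varphi_t\|\le e^{Ct}$ for $t\ge0$. Also $(x^2+y^2)^{\cdot}=-2xF(x)\le C$. The variational equations then give $|q^{(j)}(y)|\le C_j(1+|y|)^{C_j}e^{C_jT(y)}$, and so Lemma \ref{ber} applies to $q$.

In both cases we use Proposition \ref{key}. If $B(x)\le Y$, it applies with the error $W$. If $B(x)>Y$, it applies with the error $W+\psi-h$, which is $C$-negligible with $C$ independent of $Y$. Hence, for all $x$,
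\[
|u_q(x)-V(x,F(x))|+|M_q(x)-h(x)|\le C\big(\delta+B(x)/Y\big)A(x).
\]
By Lemma \ref{ber} with $\varepsilon=\tau/8$ and by \eqref{cont}, we can replace $q$ by a polynomial $p$, at the cost of adding $C\delta A(x)e^{\tau B(x)/8}$ to the right-hand side. The total is at most $C(\delta+1/Y)e^{\tau|F(x)|/2}$, and the claim follows.

\emph{Step 2.} By \eqref{cont}, the functions $M_{\Theta_d}$ and $u_{\Theta_d}$ are bounded on $[-R,R]$, uniformly in $d$. Choose first $\varepsilon>0$ and then $\kappa\in(0,\varepsilon/4)$, both small. Let $p$ be given by Step 1 and put $\widehat p=p+\varepsilon\Theta_d$. By \eqref{cl1} and \eqref{cl2}, for every $d$ we have $M_{\widehat p}>0$ on $[-R,R]$ and, if $N\geq1$, $u_{\widehat p}>0$ on $[x_N,R]$.

Since $M_p$ and $u_p$ are polynomials, there are $d_1$ and $R_1>R$ such that
\[
\tfrac\varepsilon4\Sigma_{d_1}(x)>|M_p(x)|+|u_p(x)|\qquad\text{for }|x|\ge R_1 .
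\]
Take a finite $d\ge d_1$, larger than $\max_{[-R_1,R_1]}|F|$. On $R\le|x|\le R_1$ we have $\Sigma_d=\Sigma_\infty$, and so $\frac\varepsilon4\Sigma_d>\kappa e^{\tau|F|/2}$. By Lemma \ref{theta}, \eqref{cl1} and \eqref{cl2}, we conclude that $M_{\widehat p}>0$ on $\R$ and, if $N\ge1$, that $u_{\widehat p}>0$ on $[x_N,\infty)$. Proposition \ref{bd} ends the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Fix a value of the parameter and let $(k,p)$ be the pair just constructed. Let $d$ be the degree of $p$ and $p_d$ its leading coefficient. By Lemma \ref{asym}, the leading terms of $M_p$ and $u_p$ are those of $kp_dc_dfF^d$ and $p_dc_dF^d$. So the degrees of these polynomials do not change under small perturbations of the parameter, of $k$ and of the coefficients of $p$. Hence $M_p$ remains positive on $\R$. If $N\geq1$, the cycle $\Gamma_N$ persists and $u_p$ still has no zeros from its largest abscissa on.

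By Proposition \ref{bd}, a nearby rational pair, with $k=-1$ if $N=0$, gives the exact number of limit cycles on a neighborhood of the parameter. The result follows by compactness.
\end{proof}

\begin{remark}\label{limits}
{\rm (i) The proof of Lemma \ref{asym} does not use the parity of $n$. So, if $n\geq4$ is even and $k\notin\N$, then $M_p$ has odd degree for every $p\ne0$. Thus none of the exponents of Theorem \ref{t1} can work on the whole line.

(ii) The method can fail when $g$ has several zeros. For $F=x^2/2$ and $g=x^3-x$, the operator $L_k$ anticommutes with $x\mapsto-x$. By uniqueness, every $V_p$ is even in $x$. So every $M_p$ is odd, whatever $k$ is.}
\end{remark}

\section{Uniqueness of the heteroclinic value and proof of Theorem \ref{t3}}\label{s6}

For $m>0$, scale both variables in \eqref{bac} by $m^{-1/4}$ and rescale time. We obtain
\begin{equation}\label{res}
\dot x=y^3-x^3,\qquad \dot y=\mu(y^5-x),\qquad \mu=\sqrt m ,
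\end{equation}
whose saddles $\pm(1,1)$ do not depend on the parameter. This family is not rotated on the whole plane, but it is rotated on the region
\[
\mathcal R=\{x<y,\ x<y^5\},
\]
where both components of the field are positive.

\begin{proof}[Proof of Theorem \ref{t3}]
Consider the unstable separatrix of $(-1,-1)$ and the stable separatrix of $(1,1)$ that lie, near the saddles, in the square $(-1,1)^2$. By \cite[Sec. 7]{GGG}, $m\in\mathcal M$ precisely when their first intersections with the positive $y$-axis coincide.

The slopes of the separatrices at the saddles are the roots of
\[
3\sigma(\sigma-1)=\mu(5\sigma-1).
\]
The stable slope lies in $(0,1/5)$ and the unstable one in $(1,\infty)$. By implicit differentiation, both are strictly increasing in $\mu$. In particular, near the saddles both separatrices lie in $\mathcal R$.

For $-1<x<0$ the boundary of $\mathcal R$ is $y=x$, and the flow enters $\mathcal R$ through it. For $0<x<1$ the boundary is $x=y^5$, and the flow leaves through it. So each separatrix remains in $\mathcal R$ between its saddle and the $y$-axis. Therefore, when $m\in\mathcal M$, the connection is a graph $y=\psi_\mu(x)$, $-1<x<1$, contained in $\mathcal R$, and
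\[
\psi_\mu'=\mu\,\frac{\psi_\mu^5-x}{\psi_\mu^3-x^3}>0 .
\]

Suppose that this happens for two values $\mu_1<\mu_2$. By the monotonicity of the slopes, $\psi_{\mu_2}-\psi_{\mu_1}$ is positive near $x=-1$ and negative near $x=1$. But its derivative is positive at each of its zeros, a contradiction. Since $\mathcal M$ is not empty, $\mathcal M=\{m^*\}$.

Finally, by \cite[Thm. 1.1]{GGG} and the description that follows it, system \eqref{bac} has no limit cycles for $m\le\min\mathcal M$ or $m\ge3/5$, and it has exactly one, hyperbolic and unstable, for $\max\mathcal M<m<3/5$. This gives the second assertion.
\end{proof}

\end{document}
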